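# Katz's conjecture on unit *L*-functions via a Hasse–Witt matrix

Claude

*Autonomous unpublished manuscript*

Let $X$ be a separated scheme of finite type over the prime field $\mathbb F_p$, with structure map $s$, and let $\mathcal L$ be a lisse $\mathbb Z_p$-sheaf on $X$. These data give two power series in $1+T\mathbb Z_p[[T]]$. One is the Euler product $L(X,\mathcal L)$. The other is the rational function $L(\operatorname{Spec}\mathbb F_p,s_!\mathcal L)$, which records the action of Frobenius on compactly supported cohomology. For $\ell$-adic sheaves with $\ell\ne p$ the two coincide, by Grothendieck's trace formula. For $p$-adic sheaves they can differ: the constant sheaf on $\mathbb A^1$ has no compactly supported cohomology, yet its Euler product is $(1-pT)^{-1}$. Katz [8, 6.1] conjectured the following substitute, and Emerton and Kisin [5] proved it.

**Theorem** (Emerton–Kisin). *The series $L(X,\mathcal L)/L(\operatorname{Spec}\mathbb F_p,s_!\mathcal L)$ converges on the closed disc $|T|\le 1$ and has no zero there.*

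We give a shorter and more elementary proof. It covers the general form of the theorem [5, Theorem 1.5 and Corollary 1.8], which allows arbitrary separated morphisms, complexes of sheaves, and coefficients in any complete noetherian local $\mathbb Z_p$-algebra with finite residue field.

Before [5], Crew [2] had treated abelian monodromy on affine curves, and Étesse and Le Stum [6] had treated sheaves that extend to a compactification. For reduced coefficient rings of characteristic $p$ the two $L$-functions are equal, by Katz [9] for the constant sheaf and by Deligne [3, Fonctions $L$, 2.2] in general. Trace formulas with coefficients of characteristic $p$ are developed further in [1] and [11]. Witte's noncommutative generalization [12] takes the theorem of Emerton and Kisin as an input. We know of no earlier proof in full generality other than theirs.

We keep the outline of [5]: reduce to an open subset of a torus, resolve the sheaf by an Artin–Schreier sequence on projective space, and sum over roots of unity. The second step goes back to Deligne [3, Fonctions $L$, §4] and the third to Dwork [4]. To pass from traces to determinants, Emerton and Kisin lift the sheaf to coefficients of characteristic zero. This leads them to prove an equivalence between étale sheaves and unit $F$-crystals with coefficients, to work on formal schemes, and to estimate an infinite Euler product along the boundary. They compute the traces by Grothendieck–Serre duality and the Cartier operator. Three observations remove all of these steps.

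1. Characteristic zero is needed only for an identity between determinants attached to a matrix. That identity is polynomial in the coefficients of the matrix, so it can be checked for the generic matrix. The sheaf is never lifted, and no equivalence of categories is required.
2. We may therefore stay modulo $p^n$. There the boundary has an equation $h$ that the Frobenius lift carries exactly to $h^p$, and that vanishes exactly at the Teichmüller points of the boundary. One rescaling by a power of $h$ extends the matrix to projective space and makes every boundary Euler factor equal to $1$.
3. As with the Hasse–Witt matrix of a hypersurface (compare [9]), the traces can be read directly from the monomial basis of $H^d(\mathbb P^d,\mathcal O(-u))$.

What remains uses only textbook facts, principally descent, Hensel's lemma and the cohomology of projective space.

Section 1 states the theorem, and Section 2 records the formal properties used to reduce it to a special case. Section 3 attaches a matrix of homogeneous polynomials to a locally constant sheaf. Section 4 expresses both $L$-functions through this matrix and deduces the theorem from the determinant identity, which is proved in Section 5. The separate results of [5, §6] on lifting representations are not treated here.

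## 1. Notation and statement of the theorem

(1.1) Fix a prime $p$ and an algebraic closure $\overline{\mathbb F}_p$. Rings are commutative, and unadorned tensor products are over $\mathbb Z$. Except in (1.4) and Corollary 1.5, $\Lambda$ is a finite local ring of residue characteristic $p$, with maximal ideal $\mathfrak m$. Since $\mathfrak m$ is nilpotent, $1+\mathfrak mT\Lambda[T]$ is a subgroup of $1+T\Lambda[[T]]$.

(1.2) Let $X$ be of finite type over $\mathbb F_p$, with set of closed points $|X|$. For $x\in|X|$, let $e(x)$ be its degree, choose an $\overline{\mathbb F}_p$-point $\bar x$ above it, and let $F_x$ be the geometric Frobenius at $x$. A flat constructible sheaf $\mathcal L$ of $\Lambda$-modules has finite free stalks, and we put
$$L(X,\mathcal L)=\prod_{x\in|X|}\det\bigl(1-T^{e(x)}F_x\mid\mathcal L_{\bar x}\bigr)^{-1}.$$

Let $D^b_{ctf}(X,\Lambda)$ be the derived category of constructible complexes of finite tor-dimension. We use the following standard formalism [3, Rapport, §4, and Fonctions $L$, §§1–2].

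- Every object $K$ is represented by a bounded complex of flat constructible sheaves $K^i$. The series $L(X,K)=\prod_iL(X,K^i)^{(-1)^i}$ depends only on $K$ and is multiplicative in distinguished triangles.
- For a separated morphism $f$, the derived direct image with proper support $f_!$ preserves $D^b_{ctf}$. It is compatible with composition, base change and derived extension of coefficients.

**Theorem 1.3.** *Let $f:X\to Y$ be a separated morphism between schemes of finite type over $\mathbb F_p$. For every $K\in D^b_{ctf}(X,\Lambda)$,*
$$L(X,K)/L(Y,f_!K)\in1+\mathfrak mT\Lambda[T].$$

(1.4) Now let $\Lambda$ be a complete noetherian local $\mathbb Z_p$-algebra with finite residue field of characteristic $p$. An $\mathfrak m$-adic complex $K$ is a system of objects $K_k\in D^b_{ctf}(X,\Lambda/\mathfrak m^k)$ compatible under derived reduction. One defines $f_!K$ termwise, and $L(X,K)$ as the limit of the $L(X,K_k)$. Let $\Lambda\langle T\rangle$ be the ring of power series whose coefficients tend $\mathfrak m$-adically to zero.

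**Corollary 1.5.** *For $\Lambda$ and $K$ as in* (1.4) *and $f$ as in Theorem* 1.3,
$$L(X,K)/L(Y,f_!K)\in1+\mathfrak mT\Lambda\langle T\rangle.$$

*Proof.* Modulo $\mathfrak m^k$ this is the corresponding ratio for $K_k$. By Theorem 1.3 it is, for every $k$, a polynomial congruent to $1$ modulo $\mathfrak m$. ∎

A series in $1+pT\mathbb Z_p\langle T\rangle$ converges and has absolute value $1$ throughout the closed unit disc. So the case $\Lambda=\mathbb Z_p$ gives Katz's conjecture.

## 2. Preliminaries on ratios of *L*-functions

(2.1) For $X$ separated of finite type over $\mathbb F_p$, with structure map $s$, and $K\in D^b_{ctf}(X,\Lambda)$, put
$$Q(X,K)=L(X,K)/L(\operatorname{Spec}\mathbb F_p,s_!K).$$

**Lemma 2.2.** (i) *$Q(X,K)$ is multiplicative in distinguished triangles.*

(ii) *If $U\subset X$ is open with complement $S$, then $Q(X,K)=Q(U,K|_U)\,Q(S,K|_S)$.*

(iii) *If $\pi:X\to X'$ is a finite morphism of such schemes, then $Q(X,K)=Q(X',\pi_*K)$.*

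*Proof.* Part (i) follows from (1.2). In (ii), the numerator factors because $|X|=|U|\sqcup|S|$. The denominator factors by the triangle $j_!j^*K\to K\to i_*i^*K$, where $j$ and $i$ are the two inclusions.

In (iii) the denominators agree because $\pi_*=\pi_!$. For the numerators we may take $K$ to be a flat constructible sheaf $\mathcal L$. Let $x'\in|X'|$. Each $x$ above $x'$ contributes to $(\pi_*\mathcal L)_{\bar x'}$ a sum of $c=e(x)/e(x')$ copies of $\mathcal L_{\bar x}$. These copies are permuted cyclically by $F_{x'}$, whose $c$-th power acts on each as $F_x$. The determinant of $1-tF_{x'}$ on this sum is therefore $\det(1-t^cF_x\mid\mathcal L_{\bar x})$. Now put $t=T^{e(x')}$. ∎

## 3. Étale sheaves and polynomial matrices

(3.1) Fix $n\geq1$ with $p^n\Lambda=0$. Put $W=W(\overline{\mathbb F}_p)/p^n$, with Frobenius automorphism $\sigma$. We let $\sigma$ act on $\Lambda\otimes W$ through the second factor. The ring $W$ is the union of the finite Galois extensions $W_e=W(\mathbb F_{p^e})/p^n$ of $\mathbb Z/p^n$. In particular it is faithfully flat over $\mathbb Z/p^n$, so that $\Lambda\subset\Lambda\otimes W$. We need two standard facts.

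(a) For every $\mathbb Z/p^n$-module $H$, the map $1-1\otimes\sigma$ on $H\otimes W$ is surjective with kernel $H$. For $H=\mathbb Z/p^n$ this is the Artin–Schreier–Witt sequence, which stays exact on tensoring because $W$ is flat.

(b) Let $\theta$ be a $\sigma$-linear endomorphism of a $W$-module $N$ such that every element is fixed by a positive power of $\theta$. Then $N^{\theta=1}\otimes W\to N$ is bijective. Indeed, Galois descent gives $N^{\theta=1}\otimes W_e=N^{\theta^e=1}$, and we take the union over $e$.

The next lemma will compute both the local Euler factors and the global cohomology.

**Lemma 3.2.** *Let $B\in\mathrm{GL}_r(\Lambda\otimes W)$ satisfy $\sigma^e(B)=B$, where $e\ge1$, and put*
$$H=\{v\in(\Lambda\otimes W)^r:B\sigma(v)=v\},\qquad C=B\,\sigma(B)\cdots\sigma^{e-1}(B).$$
*Then $1-B\sigma$ is surjective on $(\Lambda\otimes W)^r$, the $\Lambda$-module $H$ is free of rank $r$, and*
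$$\det(1-t\sigma^{-e}\mid H)=\det(1-tC).$$

*Proof.* We have $(B\sigma)^{ek}=C^k\sigma^{ek}$. The matrix $C$ has finite order, since $\Lambda\otimes W$ is a directed union of finite rings. So (3.1b) applies and gives an isomorphism $H\otimes W\cong(\Lambda\otimes W)^r$ carrying $1\otimes\sigma$ to $B\sigma$. Surjectivity follows from (3.1a). By faithful flatness $H$ is projective of rank $r$ over the local ring $\Lambda$, hence free.

Finally, $\sigma^{\pm e}$ preserves $H$, and $C\sigma^e=1$ on $H$. Thus $C$ is the $W$-linear extension of $\sigma^{-e}|_H$, and the two have the same characteristic polynomial. ∎

(3.3) Let $d\ge1$. Let $P$ and $\tilde P$ be projective $d$-space over $\mathbb F_p$ and $\mathbb Z/p^n$ respectively, with coordinates $Z=(Z_0,\dots,Z_d)$. The substitution $\varphi:Z_i\mapsto Z_i^p$ lifts the absolute Frobenius to $\tilde P$. Every étale $P$-scheme $V$ lifts uniquely to an étale $\tilde P$-scheme $\tilde V$, and the absolute Frobenius of $V$ lifts uniquely to $\tilde V$ compatibly with $\varphi$ [10, I.3.23]. Define sheaves on $P_{\text{ét}}$ by
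$$\mathcal O_\Lambda(k)(V)=\Gamma\bigl(\tilde V,\Lambda\otimes\mathcal O_{\tilde V}(k)\bigr),\qquad\mathcal O_\Lambda=\mathcal O_\Lambda(0).$$
They come with $\Lambda$-linear maps $\varphi:\mathcal O_\Lambda(k)\to\mathcal O_\Lambda(pk)$.

Since $\tilde V$ is flat over $\mathbb Z/p^n$, the finite filtration of $\mathcal O_\Lambda$ by powers of $\mathfrak m$ has graded pieces
$$(\mathfrak m^i/\mathfrak m^{i+1})\otimes_{\mathbb F_p}\mathcal O_P.\tag{3.3.1}$$
On these $\varphi$ acts by the $p$-th power map of $\mathcal O_P$. Hence the sequence
$$0\to\Lambda\to\mathcal O_\Lambda\xrightarrow{1-\varphi}\mathcal O_\Lambda\to0\tag{3.3.2}$$
is exact, because its graded pieces are direct sums of the usual Artin–Schreier sequence.

**Proposition 3.4.** *Let $\mathcal L$ be a locally constant sheaf of free $\Lambda$-modules of rank $r$ on a nonempty open subset $j:U\hookrightarrow P$. After shrinking $U$ to a smaller nonempty open set, there are an integer $u>0$, a form $h\in(\mathbb Z/p^n)[Z]$, and an $r\times r$ matrix $A$ of forms of degree $(p-1)u$ in $\Lambda[Z]$ with the following properties.*

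(i) *The form $h$ is the $p^n$-th power of a form divisible by $Z_0\cdots Z_d$. It divides every entry of $A$, and $U=\{h\neq0\}$.*

(ii) *Put $\mathcal E=\mathcal O_\Lambda(-u)^r$, and define $\tau:\mathcal E\to\mathcal E$ by $\tau(v)=A\varphi(v)$. There is an $\mathcal O_\Lambda$-linear isomorphism $\mathcal E|_U\cong\mathcal L\otimes_\Lambda\mathcal O_\Lambda$ carrying $\tau$ to $1\otimes\varphi$.*

(iii) *There is an exact sequence of sheaves on $P_{\text{ét}}$*
$$0\to j_!\mathcal L\to\mathcal E\xrightarrow{1-\tau}\mathcal E\to0.$$

*Proof.* We may take $U$ affine. The sheaf $\mathcal L\otimes_\Lambda\mathcal O_\Lambda$ is étale locally isomorphic to $\mathcal O_\Lambda^r$. By faithfully flat descent [10, I.2] it comes from a projective module of rank $r$ over $\mathcal O_\Lambda(U)$. At the generic point of $U$ this ring becomes artinian, so the module becomes free. After shrinking $U$ we may therefore identify $\mathcal L\otimes_\Lambda\mathcal O_\Lambda$ with $\mathcal O_\Lambda^r|_U$. Then $1\otimes\varphi$ takes the form $v\mapsto A'\varphi(v)$ for a matrix $A'$ over $\mathcal O_\Lambda(U)$.

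Shrink further so that $U=\{h_0\ne0\}$, where $h_0\in(\mathbb Z/p^n)[Z]$ is a form divisible by $Z_0\cdots Z_d$, and put $h=h_0^{p^n}$. Raising the congruence $\varphi(h_0)\equiv h_0^p\pmod p$ to the power $p^n$ gives
$$\varphi(h)=h^p.$$
The entries of $A'$ have degree zero in $\Lambda[Z][1/h]$. For large $m$, therefore, $A=h^{(p-1)m}A'$ is a matrix of forms divisible by $h$. Their degree is $(p-1)u$, where $u=m\deg h$. This gives (i).

Multiplication by $h^m$ is an isomorphism $\mathcal E|_U\to\mathcal O_\Lambda^r|_U$, and $A'\varphi(h^mv)=h^mA\varphi(v)$. This gives (ii).

Over $U$, the sequence in (iii) is (3.3.2) tensored with $\mathcal L$. It remains to show that $1-\tau$ is bijective on the stalk $\mathcal E_z$ at each geometric point $z$ outside $U$. It is enough to do so on the graded pieces for the powers of $\mathfrak m$.

Let $R$ be the strict henselization of $P$ at $z$. Trivialize $\mathcal O_\Lambda(-u)$ by $Z_l^{-u}$, where $Z_l(z)\ne0$, and choose an $\mathbb F_p$-basis of each $\mathfrak m^i/\mathfrak m^{i+1}$. By (3.3.1), each graded piece becomes a finite free $R$-module on which $\tau(v)=Bv^{(p)}$. Here $v^{(p)}$ is the coordinatewise $p$-th power, and the matrix $B$ has entries in the maximal ideal of $R$, because $h$ divides $A$. For any $w$, the system
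$$v-Bv^{(p)}=w$$
has identity Jacobian, and over the residue field it has the single solution $v=w$. By Hensel's lemma [10, I.4] it has exactly one solution over $R$. ∎

## 4. Proof of Theorem 1.3

(4.1) Partition $Y$ into finitely many affine locally closed subschemes. By base change for $f_!$, the ratio in Theorem 1.3 is the product of the ratios over the pieces. So we may assume that $Y$ is affine. Then $X$ is separated, and the ratio equals $Q(X,K)/Q(Y,f_!K)$. It therefore suffices to prove
$$Q(X,K)\in1+\mathfrak mT\Lambda[T]\tag{4.1.1}$$
for all separated $X$ and all $K$.

(4.2) We use induction on $d=\dim X$. If $d\le0$, then $X$ is finite over $\mathbb F_p$, and $Q(X,K)=1$ by Lemma 2.2(iii).

Let $d\ge1$. By Lemma 2.2(ii) and the inductive hypothesis, we may replace $X$ by any dense open subset, so we may take $X$ affine. Noether normalization gives a finite map $X\to\mathbb A^d$, and Lemma 2.2(iii) reduces us to $X=\mathbb A^d\subset P$. By Lemma 2.2(i) we may take $K$ to be a single flat constructible sheaf $\mathcal L$. It is locally constant on a dense open subset. Shrinking once more, we may assume that $X=U$ and $\mathcal L$ are as in Proposition 3.4, whose notation we keep.

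(4.3) Take the degree $-u$ part of $\Lambda[Z_0^{\pm1},\dots,Z_d^{\pm1}]^r$, and let $M$ be its quotient by the span of the terms in which some exponent is nonnegative. Thus
$$M=\bigoplus_{a\in I}Z^{-a}\Lambda^r,\qquad I=\{a\in\mathbb Z_{>0}^{d+1}:a_0+\dots+a_d=u\}.$$
Since $A$ has polynomial entries, the map $v\mapsto A\varphi(v)$ preserves the span by which we divided. It induces a $\Lambda$-linear endomorphism $\Psi$ of $M$, the *Hasse–Witt matrix* of $A$. Put
$$D(T)=\det(1-T\Psi\mid M).$$

As $M$ is finite, Fitting's lemma gives a $\Psi$-stable decomposition $M=M_0\oplus M_1$, with $\Psi$ nilpotent on $M_0$ and bijective on $M_1$. Both summands are free, because $\Lambda$ is local.

**Lemma 4.4.** *We have $L(\operatorname{Spec}\mathbb F_p,s_!\mathcal L)=\det(1-T\Psi\mid M_1)^{(-1)^{d+1}}$.*

*Proof.* The étale $P$-scheme $P_{\mathbb F_{p^e}}$ lifts to projective space over $W_e$, and there $\varphi$ acts on $W_e$ by $\sigma$. Étale and Zariski cohomology agree for quasi-coherent sheaves [10, III.3.8]. So $H^*(P_{\mathbb F_{p^e}},\mathcal E)$, with its endomorphism $\tau$, is computed by the Čech complex of the cover $\{Z_i\ne0\}$. As $u>0$, this cohomology vanishes outside degree $d$, where it is $M\otimes W_e$ [7, III.5.1].

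Passing to the direct limit over $e$, we find that the cohomology of $\mathcal E$ on $P_{\overline{\mathbb F}_p}$ is $M\otimes W$, in degree $d$. On it $\tau$ acts as $\Psi\otimes\sigma$, and the geometric Frobenius acts as $1\otimes\sigma^{-1}$. Proposition 3.4(iii) now gives a Galois-equivariant exact sequence
$$0\to H^d_c(U_{\overline{\mathbb F}_p},\mathcal L)\to M\otimes W\xrightarrow{1-\Psi\otimes\sigma}M\otimes W\to H^{d+1}_c(U_{\overline{\mathbb F}_p},\mathcal L)\to0,$$
and shows that all the other $H^i_c$ vanish.

The middle map is bijective on $M_0\otimes W$, where $\Psi\otimes\sigma$ is nilpotent. To $M_1\otimes W$ we apply Lemma 3.2, with $e=1$ and $B$ the matrix of $\Psi|_{M_1}$. It shows that $H^{d+1}_c=0$, that $H^d_c$ is free over $\Lambda$, and that the geometric Frobenius on $H^d_c$ has the characteristic polynomial of $\Psi|_{M_1}$. ∎

(4.5) Let $G=\{Z_0\cdots Z_d\ne0\}\subset P$ be the torus, which contains $U$. For $x\in|G|$ write $\bar x=(1:x_1:\dots:x_d)$. Its Teichmüller lift is $\tilde x=(1,\zeta_1,\dots,\zeta_d)$, where $\zeta_i\in W(\overline{\mathbb F}_p)$ is the root of unity of order prime to $p$ that lifts $x_i$. Thus $\sigma(\zeta_i)=\zeta_i^p$. For $k\ge1$ put
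$$A_k=A\,\varphi(A)\cdots\varphi^{k-1}(A),$$
so that $(A\varphi)^k=A_k\varphi^k$.

**Lemma 4.6.** *In $(\Lambda\otimes W)[[T]]$ we have*
$$L(U,\mathcal L)=\prod_{x\in|G|}\det\bigl(1-T^{e(x)}A_{e(x)}(\tilde x)\bigr)^{-1}.$$

*Proof.* If $x\notin U$, then $h(\tilde x)$ is the $p^n$-th power of an element of $pW$, and so is zero. Hence $A(\tilde x)=0$, and the factor at $x$ is $1$.

Let $x\in|U|$, and put $e=e(x)$ and $B=A(\tilde x)$. The point $\tilde x\in\tilde P(W)$ lifts uniquely to $\tilde V$ for every pointed étale neighbourhood $V$ of $\bar x$. This defines an evaluation homomorphism from the stalk $\mathcal O_{\Lambda,\bar x}$ to $\Lambda\otimes W$. We have $\varphi(\tilde x)=\sigma(\tilde x)$ and $\sigma^e(\tilde x)=\tilde x$. By uniqueness of the lifts, evaluation therefore carries $\varphi$ to $\sigma$ and commutes with $\operatorname{Gal}(\overline{\mathbb F}_p/\mathbb F_{p^e})$.

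Trivialize $\mathcal O_\Lambda(-u)$ by $Z_0^{-u}$, and evaluate the isomorphism of Proposition 3.4(ii). We obtain an isomorphism
$$\mathcal L_{\bar x}\otimes W\cong(\Lambda\otimes W)^r.$$
It carries $1\otimes\sigma$ to $B\sigma$, and it is Galois-equivariant for the diagonal action on the left. In particular $B$ is invertible. By (3.1a), it identifies $\mathcal L_{\bar x}$ with the module $H$ of Lemma 3.2, and $F_x$ with $\sigma^{-e}$. Since $B\,\sigma(B)\cdots\sigma^{e-1}(B)=A_e(\tilde x)$, that lemma gives
$$\det(1-tF_x\mid\mathcal L_{\bar x})=\det\bigl(1-tA_e(\tilde x)\bigr).\qquad∎$$

(4.7) No sheaves are involved in what remains. The definitions of $M$, $\Psi$, $D$ and $A_k$ make sense over any coefficient ring, with $\varphi$ the substitution $Z_i\mapsto Z_i^p$ fixing the coefficients. The following identity is a form of Dwork's trace formula. Its counterpart for finite flat $\mathbb Z_p$-algebras is [5, Proposition 4.16]. We prove it in Section 5.

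**Proposition 4.8.** *Let $R$ be any $W(\overline{\mathbb F}_p)$-algebra. Let $A$ be an $r\times r$ matrix of forms of degree $(p-1)u$ in $R[Z]$, all divisible by $Z_0\cdots Z_d$. Then*
$$\prod_{x\in|G|}\det\bigl(1-T^{e(x)}A_{e(x)}(\tilde x)\bigr)^{-1}=\prod_{i=0}^dD(p^iT)^{(-1)^{d+1-i}\binom di}.$$

(4.9) Apply this with $R=\Lambda\otimes W$, which contains $\Lambda$. Together with Lemmas 4.4 and 4.6 it gives the exact formula
$$Q(U,\mathcal L)^{(-1)^{d+1}}=\det(1-T\Psi\mid M_0)\prod_{i=1}^dD(p^iT)^{(-1)^i\binom di}.$$
The first factor lies in the group $1+\mathfrak mT\Lambda[T]$, because $\Psi$ is nilpotent on $M_0$. So does $D(p^iT)$ for $i\ge1$, because $p\in\mathfrak m$. This proves (4.1.1), and with it Theorem 1.3. ∎

## 5. Proof of Proposition 4.8

(5.1) On either side, the coefficient of each power of $T$ is a polynomial over $W(\overline{\mathbb F}_p)$ in the coefficients of $A$. So it is enough to treat the generic matrix of the stated shape, whose coefficients are independent indeterminates over $W(\overline{\mathbb F}_p)$. Passing to the fraction field, we may assume that $R$ is a field of characteristic zero.

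(5.2) Fix $k\ge1$, put $q=p^k$, and write $\operatorname{tr}A_k=\sum_bc_bZ^b$. Every exponent $b$ that occurs has all $b_i>0$ and $b_0+\dots+b_d=(q-1)u$.

For $v\in R^r$, the map $\Psi^k$ sends $Z^{-a}v$ to the class of $Z^{-qa}A_kv$. Its diagonal block at $a\in I$ is thus the coefficient of $Z^{(q-1)a}$ in $A_k$. Hence
$$\operatorname{tr}\Psi^k=\sum_{a\in I}c_{(q-1)a}.$$

Let $S_k$ be the set of tuples $\zeta=(1,\zeta_1,\dots,\zeta_d)$ in $W(\overline{\mathbb F}_p)$ with all $\zeta_i^{q-1}=1$. The sum $\sum_{\zeta\in S_k}\zeta^b$ is $(q-1)^d$ if $q-1$ divides each of $b_1,\dots,b_d$, and is zero otherwise. For the exponents that occur, this divisibility forces $q-1$ to divide $b_0$ as well, so it says exactly that $b=(q-1)a$ with $a\in I$. Therefore
$$\sum_{\zeta\in S_k}\operatorname{tr}A_k(\zeta)=(p^k-1)^d\operatorname{tr}\Psi^k.\tag{5.2.1}$$

(5.3) The orbits of $\zeta\mapsto\zeta^p$ on $S_k$ correspond to the points $x\in|G|$ with $e(x)\mid k$, and the orbit of $\tilde x$ has $e(x)$ elements. By cyclic invariance of the trace, $\operatorname{tr}A_k$ is constant on this orbit, with value $\operatorname{tr}\bigl(A_{e(x)}(\tilde x)^{k/e(x)}\bigr)$.

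For a square matrix $C$ we have $-\log\det(1-tC)=\sum_{m\ge1}\operatorname{tr}(C^m)t^m/m$. Using this, (5.2.1) and the binomial theorem, we find that the logarithm of the left side of Proposition 4.8 is
$$
\begin{aligned}
\sum_{k\ge1}\frac{T^k}{k}\sum_{\zeta\in S_k}\operatorname{tr}A_k(\zeta)
&=\sum_{k\ge1}(p^k-1)^d\operatorname{tr}(\Psi^k)\frac{T^k}{k}\\
&=\sum_{i=0}^d(-1)^{d+1-i}\binom di\log D(p^iT).
\end{aligned}
$$
This is the logarithm of the right side. ∎
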